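\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\RI}{\mathrm{I}}
\newcommand{\RO}{\mathrm{O}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\gp}{\mathrm{gp}}
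\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spectrum of the Local Descents]{A Short Proof of the Spectral
Decomposition of the Local Descents for $p$-adic Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 11F70, 11S25}
\keywords{Local descent, Bessel model, generic $L$-parameter, local root number,
local Gan-Gross-Prasad conjecture}

\begin{abstract}
Let $\pi$ be an irreducible representation, with generic $L$-parameter, of a
special orthogonal group over a $p$-adic field. Jiang and Zhang decomposed the
local descent of $\pi$ at the first occurrence index into discrete series
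determined by the Langlands data of $\pi$. We give a short proof of their
theorem in which no root number is calculated, and we obtain the explicit form
of the parameters from a single parity formula. We also show that the descent is
the whole twisted Jacquet module, and that its summands need not lie in
different Bernstein components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A branching law describes how a representation of a group behaves on a subgroup.
For special orthogonal groups over a $p$-adic field, the local Gan-Gross-Prasad
conjecture (\cite{GGP}), proved by Waldspurger (\cite{W12b}) and by M\oe glin
and Waldspurger (\cite{MW}), uses root numbers to decide whether two given
representations with generic $L$-parameters admit a Bessel functional. One may
instead fix the representation $\pi$ of the larger group and ask for all of its
partners, and for the module that they form.

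D.~Jiang and L.~Zhang (\cite{JZ}) answered this question for the smallest
subgroups on which $\pi$ has a partner. Their proof first determines the
parameters of the partners, by a long calculation of root numbers, and then uses
the result to separate the partners by their cuspidal supports. Chen, Jiang, Liu
and Zhang (\cite{CJLZ}), building on \cite{JLZ}, later found the set of partners
for all classical groups by another route, but they do not treat the structure
of the module. The purpose of this paper is to prove the full theorem of
\cite{JZ} with neither the calculation nor the cuspidal supports. Statements of
\cite{JZ} are quoted from its arXiv version, and none of them is used in our
proofs.

\subsection{Local descents}\label{ssec-LD}
Let $F$ be a finite extension of $\BQ_p$, with uniformizer $\varpi$ and a fixed
non-trivial additive character $\psi_F$. Put $\CZ=F^\times/F^{\times2}$.
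Algebraic groups are identified with their groups of $F$-points, and
representations are smooth. Let $(V,q)$ be a non-degenerate quadratic space of
dimension $\Fn\geq1$, with $\disc V=(-1)^{\Fn(\Fn-1)/2}\det V\in\CZ$, and let
$G=\SO(V)$.

Take $\ell\geq0$ and $a\in\CZ$, and suppose that there is an orthogonal
decomposition
\begin{equation}\label{eq:dec}
V=\BH^\ell\oplus\langle a\rangle\oplus W,
\end{equation}
where $\BH$ is the hyperbolic plane. Then $W$ is unique up to isometry, and
$\disc W=(-1)^{\Fn-1}a\disc V$. Let $e_{\pm1},\dots,e_{\pm\ell}$ be a hyperbolic
basis of $\BH^\ell$ and let $e_{\ell+1}$ span $\langle a\rangle$. Let $N$ be the
unipotent radical of the stabilizer of the flag defined by $e_1,\dots,e_\ell$,
and set
\[
\psi_N(n)=\psi_F\Big(\sum_{i=1}^{\ell}q(ne_{i+1},e_{-i})\Big).
\]
The group $H=\SO(W)$ normalizes $N$ and fixes $\psi_N$. In \cite{JZ} these data
are labelled by a rational nilpotent orbit $\CO_\ell$ with $\disc(\CO_\ell)=a$.

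For a representation $\pi$ of $G$, the {\sl twisted Jacquet module}
$\CJ_{\ell,a}(\pi)$ is the space of $(N,\psi_N)$-coinvariants of $\pi$, as a
representation of $H$. We set it equal to zero if \eqref{eq:dec} does not exist,
and we write
\[
m(\pi,\sigma)=\dim\Hom_H(\CJ_{\ell,a}(\pi),\sigma).
\]
Let $\CK_{\ell,a}(\pi)$ be the common kernel of all $H$-maps from
$\CJ_{\ell,a}(\pi)$ to irreducible representations. The {\sl local descent} is
\[
\CD_{\ell,a}(\pi)=\CJ_{\ell,a}(\pi)/\CK_{\ell,a}(\pi).
\]
For irreducible $\pi$, the {\sl first occurrence index} $\ell_0(\pi)$ is the
largest $\ell$ such that $\CJ_{\ell,a}(\pi)\neq0$ for some $a$. It exists
because $\CJ_{0,a}(\pi)=\pi|_H$.

\subsection{Main results}\label{ssec-MT}
In the three theorems below, $\pi$ is an irreducible representation of $G$ with
a generic $L$-parameter $\varphi$, and $\ell_0=\ell_0(\pi)$.

\begin{thm}[Square Integrability]\label{th:A}
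For every $a\in\CZ$, the descent $\CD_{\ell_0,a}(\pi)$ is admissible, and is a
multiplicity-free direct sum of irreducible square-integrable representations.
It is non-zero for at least one $a$.
\end{thm}

To name the summands we need some notation, which Section \ref{sec-GGP}
explains. Each $b\in\CZ$ normalizes the local Langlands correspondence, so that
$\pi$ belongs to $\pi_b(\varphi,\chi_b(\pi))$ for a character $\chi_b(\pi)$ of
the component group $\CS_\varphi$. Put $\CO_\CZ(\pi)=\{\chi_b(\pi):b\in\CZ\}$.
For a parameter $\phi$ of the type opposite to $\varphi$, root numbers define
characters $\chi^\star_\varphi(\varphi,\phi)$ of $\CS_\varphi$ and
$\chi^\star_\phi(\varphi,\phi)$ of $\CS_\phi$. For $0\leq\ell\leq(\Fn-1)/2$, the
{\sl $\ell$-th descent} $\FD_\ell(\varphi,\chi)$ is the set of generic $\phi$ of
the opposite type with
\[
\dim\phi=2\Big\lfloor\frac{\Fn-2\ell-1}{2}\Big\rfloor
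\qquad\text{and}\qquad \chi^\star_\varphi(\varphi,\phi)=\chi .
\]
This is the dimension of the parameters of $H$. Let $\ell_0(\varphi,\chi)$ be
the largest $\ell$ with $\FD_\ell(\varphi,\chi)\neq\emptyset$, or $-\infty$ if
there is none.

\begin{thm}[Spectral Decomposition]\label{th:B}
\leavevmode
\begin{enumerate}
\item One has $\ell_0(\pi)=\max_{\chi\in\CO_\CZ(\pi)}\ell_0(\varphi,\chi)$.
\item Let $a\in\CZ$ and $b=(-1)^\Fn a$. Then
\[
\CD_{\ell_0,a}(\pi)\cong\bigoplus_\phi
\pi_b\big(\phi,\chi^\star_\phi(\varphi,\phi)\big),
\]
where $\phi$ runs over $\FD_{\ell_0}(\varphi,\chi_b(\pi))$, with the condition
$\det\phi=a\disc V$ if $\Fn$ is odd. Each such $\phi$ is discrete, and each term
is a representation of $\SO(W)$, with $W$ as in \eqref{eq:dec}.
\end{enumerate}
\end{thm}

Here $\pi_b(\phi,\cdot)$ is an $\RO(W)$-orbit of one or two irreducible
representations, and in the formula it stands for their direct sum. In
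\cite{JZ} the two members are listed separately, under two conjugate parameters.

Theorem \ref{th:B} is \cite[Theorem 1.7]{JZ}, the main theorem of that paper. We
make the set $\FD_{\ell_0}(\varphi,\chi)$ and the characters $\chi^\star_\phi$
explicit in Theorem \ref{th:D} and Corollary \ref{cor:char}. These correspond to
\cite[Theorem 4.6, Corollary 5.4]{JZ}; Remark \ref{rmk:factor} records a
correction.

Theorem \ref{th:A} is \cite[Theorem 1.5]{JZ} without the further clause that the
summands belong to different Bernstein components. That clause is false. In
Section \ref{sec-ex} we give a discrete series representation of $\SO_{12}$
whose descent contains both the Steinberg representation of $\SO_5$ and its
unramified twist. On the other hand, the theorem can be strengthened as follows.

\begin{thm}[Semisimplicity]\label{th:C}
For every $a\in\CZ$, one has $\CJ_{\ell_0,a}(\pi)=\CD_{\ell_0,a}(\pi)$.
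\end{thm}

\subsection{The structure of the proofs and the paper}
Section \ref{sec-GGP} states the results that we quote. They are the local
Langlands correspondence, the local Gan-Gross-Prasad conjecture with its
compatibility with induction, and two general finiteness theorems. The proof in
\cite{JZ} also rests on all of these.

The theorems are proved in Section \ref{sec-proof}. Its two lemmas say that the
twisted Jacquet module has irreducible quotients, and that at the first
occurrence they are square-integrable. The ideas of both are taken from
\cite[Section 3]{JZ}, and the second also appears in \cite{CJLZ}. The shortcut
comes next. By a theorem of Harish-Chandra, a smooth vector can survive in only
finitely many square-integrable quotients. So the descent, which by definition
lies in the product of its irreducible quotients, lies in their direct sum.
Jiang and Zhang invoke this finiteness only at the end, to get admissibility.
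Used at the start, it gives the whole decomposition.

Section \ref{sec-par} is not needed for Theorems \ref{th:A}--\ref{th:C}. It
replaces the case-by-case calculation of \cite[Section 4]{JZ} by one formula for
root numbers and one minimality argument. The shape of the answer, including the
parameter $\varphi_\sgn$, is due to Jiang and Zhang. Section \ref{sec-ex}
contains the example.

\section{The Local Gan-Gross-Prasad Conjecture and Two Finiteness Theorems}
\label{sec-GGP}

\subsection{Generic $L$-parameters and Vogan packets}
Let $\CW_F$ be the Weil group, $\CI_F$ its inertia subgroup, and $\mu_k$ the
irreducible $k$-dimensional representation of $\SL_2(\BC)$. A {\sl parameter} is
an even-dimensional semisimple representation of $\CW_F\times\SL_2(\BC)$, of
orthogonal or symplectic type, taken up to isomorphism. The parameters of a
space of dimension $2n+1$ are symplectic of dimension $2n$. Those of a space of
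dimension $2n$ are orthogonal of dimension $2n$, with determinant equal to the
discriminant. Here the Hilbert symbol identifies quadratic characters with
$\CZ$.

An irreducible summand of $\varphi$ has {\sl good parity} if it is self-dual of
the same type as $\varphi$. One can write
$\varphi=\varphi_\gp\oplus A\oplus A^\vee$, where $\varphi_\gp$ is the sum of
the summands of good parity, with their multiplicities. The parameter is
{\sl discrete} if it equals $\varphi_\gp$ and is multiplicity-free. It is
{\sl generic} if its packet on the quasi-split group has a member with a
Whittaker model. Discrete parameters are generic. We regard $\CS_\varphi$ as the
group of even-dimensional multiplicity-free sums $s$ of summands of good parity,
with addition modulo $2$.

We use the local Langlands correspondence in the same form as \cite{JZ} and
\cite{MW}, that is, for Vogan packets and up to conjugation by the full
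orthogonal group (see \cite{A} and \cite[Section 3]{AG}). Fix a dimension, a
discriminant, a parameter $\varphi$ for them, and $b\in\CZ$. Then
$\chi\mapsto\pi_b(\varphi,\chi)$ is a bijection from the characters of
$\CS_\varphi$ to the $\RO(V')$-orbits of irreducible representations of
$\SO(V')$ with parameter $\varphi$, where $V'$ runs over the spaces with these
invariants. In odd dimension it does not depend on $b$. In even dimension $b$
labels the Whittaker datum ($b=2\nu_0$ in \cite{MW}), and
\begin{equation}\label{eq:twist}
\chi_{b\alpha}(\pi)(s)=\chi_b(\pi)(s)\cdot(\det s)(\alpha),\qquad\alpha\in\CZ .
\end{equation}
A representation is square-integrable if and only if its parameter is discrete.

\subsection{The distinguished pair}
For $X$ symplectic and $Y$ orthogonal, of any dimension, put
\[
\CE(X,Y)=\CE(Y,X)=\ve(X\otimes Y)\cdot(\det Y)(-1)^{\dim X/2},
\]
where $\ve(\cdot)=\ve(\frac12,\cdot,\psi_F)$. This is a sign, independent of
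$\psi_F$ and multiplicative in each variable (\cite[Sections 5 and 6]{GGP}). For
parameters $\varphi$ and $\phi$ of opposite types, define
\[
\chi^\star_\varphi(\varphi,\phi)(s)=\CE(s,\phi),\qquad
\chi^\star_\phi(\varphi,\phi)(t)=\CE(\varphi,t)
\qquad(s\in\CS_\varphi,\ t\in\CS_\phi).
\]

For all irreducible $\pi$ and $\sigma$ one has
\begin{equation}\label{eq:one}
m(\pi,\sigma)\leq1,
\end{equation}
by \cite{AGRS}, \cite{W12a} and \cite[Section 15]{GGP}. This number depends only
on the $\RO(V)$-orbit of $\pi$ and the $\RO(W)$-orbit of $\sigma$. Indeed, we
may conjugate both by a reflection of $W$, and this is an inner automorphism of
whichever group is odd.

\begin{thm}[\cite{W12b}, Section 4.9; \cite{MW}, main theorem]\label{th:GGP}
Fix $\ell$, $a$, and the dimension $\Fn$ and discriminant of $V$ in
\eqref{eq:dec}; these determine the dimension and discriminant of $W$. Let
$\varphi$ and $\phi$ be generic parameters for the invariants of $V$ and of $W$,
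and let $b=(-1)^\Fn a$. Among all decompositions \eqref{eq:dec} with these
invariants, and all $\pi$ and $\sigma$ with parameters $\varphi$ and $\phi$,
there is, up to isometries of $V$ and $W$, exactly one pair with
$m(\pi,\sigma)\neq0$. It is
\[
\big(\pi_b(\varphi,\chi^\star_\varphi(\varphi,\phi)),\
\pi_b(\phi,\chi^\star_\phi(\varphi,\phi))\big).
\]
\end{thm}

Now fix $\pi$ with generic parameter $\varphi$. Write $\FD_{\ell,a}(\pi)$ for
the set of $\phi\in\FD_\ell(\varphi,\chi_b(\pi))$, where $b=(-1)^\Fn a$, with
the condition $\det\phi=a\disc V$ if $\Fn$ is odd. Membership in this set says
exactly that $\phi$ is a generic parameter for the invariants of $W$ and that
$\pi$ is the first member of the distinguished pair. So Theorem \ref{th:GGP}
can be restated as follows.

\begin{cor}\label{cor:GGP}
The irreducible quotients of $\CJ_{\ell,a}(\pi)$ with generic parameter are the
members of $\pi_b(\phi,\chi^\star_\phi(\varphi,\phi))$ for
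$\phi\in\FD_{\ell,a}(\pi)$. In particular, if $\FD_{\ell,a}(\pi)$ is not empty,
then \eqref{eq:dec} exists and $\CJ_{\ell,a}(\pi)\neq0$.
\end{cor}

\subsection{Multiplicity and parabolic induction}
We call a representation of $\SO(W)$ {\sl standard} if it has the form
\begin{equation}\label{eq:std}
\RI=\Ind_P\big(\tau_1|\det|^{\beta_1}\otimes\cdots\otimes
\tau_t|\det|^{\beta_t}\otimes\sigma_0\big),
\qquad\beta_1\geq\cdots\geq\beta_t\geq0 .
\end{equation}
Here $W=\BH^k\oplus W_0$, the parabolic subgroup $P$ stabilizes an isotropic
flag and has Levi factor
$\GL_{k_1}\times\cdots\times\GL_{k_t}\times\SO(W_0)$ with $k=\sum k_i$, and the
$\tau_i$ and $\sigma_0$ are irreducible and tempered. We count $\SO(\BH)$ as a
factor $\GL_1$ with $W_0=0$.

Every irreducible $\sigma$ embeds in $\RI^\vee$ for some standard $\RI$ with
$\sigma_0$ square-integrable, and $k\geq1$ unless $\sigma$ is square-integrable.
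This is the Langlands classification for $\sigma^\vee$, combined with the fact
that a tempered representation is a summand of one induced from the discrete
series.

M\oe glin and Waldspurger prove that a representation $\pi$ with generic
parameter is standard (\cite[main theorem, (i)]{MW}). They also prove that for
standard representations $\pi$ of $\SO(V)$ and $\RI$ of $\SO(W)$, with tempered
parts $\pi_0$ and $\sigma_0$, the number $m(\pi,\RI^\vee)$ equals the Bessel
multiplicity of the pair $\pi_0,\sigma_0$ (\cite[Proposition 1.3]{MW}). Applying
this once to $\RI$ and once to $\sigma_0$, we get
\begin{equation}\label{eq:MW}
\dim\Hom(\CJ_{\ell,a}(\pi),\RI^\vee)=\dim\Hom(\CJ_{\ell+k,a}(\pi),\sigma_0^\vee)
\end{equation}
whenever $\pi$ has a generic parameter.

\subsection{Finiteness}

\begin{thm}[Harish-Chandra; \cite{W03}, Th\'eor\`eme VIII.1.2]\label{th:HC}
For a compact open subgroup $K$ of $H$, only finitely many irreducible
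square-integrable representations of $H$ have a non-zero $K$-fixed vector.
\end{thm}

Note that $H$ has compact center unless $W=\BH$, and then it has no
square-integrable representations. The next theorem originates in \cite{AAG}.

\begin{thm}[\cite{AGS}, Appendix B; see \cite{AS}, Theorem 3.2]\label{th:AGS}
Let $\mathbf G$ be a connected reductive group over $F$, and $R$ a closed
subgroup with finitely many orbits on the quotient of $\mathbf G$ by a minimal
parabolic subgroup. Let $\eta$ be a character of $R$ such that
$\Hom_{\mathbf G}(\ind_R^{\mathbf G}\eta,\Pi)$ is finite-dimensional for all
irreducible $\Pi$. Then, for every compact open $K$, the space
$(\ind_R^{\mathbf G}\eta)^K$ is finitely generated over the Hecke algebra of
$(\mathbf G,K)$.
\end{thm}

Each Bernstein component is generated by its $K$-fixed vectors for some $K$
(\cite{BD}). So the Bernstein components of the compact induction
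$\ind_R^{\mathbf G}\eta$ are finitely generated.

\section{Proof of Theorems \ref{th:A}, \ref{th:B} and \ref{th:C}}\label{sec-proof}

\subsection{Irreducible quotients}

\begin{lem}\label{lm:fg}
For irreducible $\pi$, each Bernstein component of $\CJ=\CJ_{\ell,a}(\pi)$ is
finitely generated. In particular, if $\CJ\neq0$, it has an irreducible
quotient.
\end{lem}

\begin{proof}
Embed the unimodular group $R=H\ltimes N$ in $G\times H$ by $hn\mapsto(hn,h)$,
and extend $\psi_N$ to $R$ trivially on $H$. The pair $(G\times H,R)$ is
spherical, since the open Bruhat cell reduces this to the classical case of
$\SO_m\subset\SO_{m+1}\times\SO_m$. In characteristic zero this implies the
finiteness of orbits required in Theorem \ref{th:AGS}. The finiteness of
multiplicities for $\eta=\psi_N^{-1}$ is \eqref{eq:one}.

The map $f\mapsto\pi(f)$ is a $G\times G$-equivariant surjection
$C_c^\infty(G)\to\pi\boxtimes\pi^\vee$. Taking $(N,\psi_N)$-coinvariants for
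left translation gives a surjection of $G\times H$-modules
\[
\ind_R^{G\times H}\psi_N^{-1}=\ind_N^G\psi_N^{-1}\longrightarrow
\pi^\vee\boxtimes\CJ .
\]
Hence, for each Bernstein component $\CJ'$ of $\CJ$, the module
$\pi^\vee\boxtimes\CJ'$ is generated by finitely many vectors $u_i\otimes v_i$.
The $v_i$ then generate $\CJ'$.
\end{proof}

From now on $\pi$ has a generic parameter, and $\ell_0=\ell_0(\pi)$.

\begin{lem}\label{lm:sq}
If $\RI$ is standard with $k\geq1$, then
$\Hom_H(\CJ_{\ell_0,a}(\pi),\RI^\vee)=0$. Consequently, every irreducible
quotient of $\CJ_{\ell_0,a}(\pi)$ is square-integrable.
\end{lem}

\begin{proof}
Since $\CJ_{\ell_0+k,a}(\pi)=0$, the first claim is \eqref{eq:MW}. An
irreducible representation that is not square-integrable embeds in such an
$\RI^\vee$.
\end{proof}

\subsection{The spectral decomposition}

\begin{proof}[Proof of Theorem \ref{th:A}]
Write $\CJ=\CJ_{\ell_0,a}(\pi)$, and let $\Sigma$ be the set of classes of its
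irreducible quotients. By \eqref{eq:one}, each $\sigma\in\Sigma$ receives a
non-zero map $\lambda_\sigma\colon\CJ\to\sigma$ that is unique up to a scalar.
So $\CD_{\ell_0,a}(\pi)$ is the image of
\[
(\lambda_\sigma)_\sigma\colon\CJ\longrightarrow\prod_{\sigma\in\Sigma}\sigma .
\]
A vector $v\in\CJ$ is fixed by some compact open $K$, and then
$\lambda_\sigma(v)\in\sigma^K$. By Lemma \ref{lm:sq} and Theorem \ref{th:HC},
$\sigma^K=0$ for all but finitely many $\sigma\in\Sigma$. The image therefore
lies in the direct sum of the $\sigma$. A submodule of a multiplicity-free
semisimple module is the sum of some of the summands, and ours projects onto
every summand. Thus
\begin{equation}\label{eq:sum}
\CD_{\ell_0,a}(\pi)\cong\bigoplus_{\sigma\in\Sigma}\sigma .
\end{equation}
The same finiteness shows that this module is admissible. By Lemma \ref{lm:fg},
it is non-zero whenever $\CJ$ is, which happens for some $a$.
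\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
The members of $\Sigma$ are square-integrable, so their parameters are discrete
and hence generic. Corollary \ref{cor:GGP} therefore lists all of $\Sigma$, and
\eqref{eq:sum} becomes Part (2).

By Part (2) and Theorem \ref{th:A}, the set $\FD_{\ell_0,a}(\pi)$ is non-empty
for some $a$. By Corollary \ref{cor:GGP}, the set $\FD_{\ell,a}(\pi)$ is empty
for all $\ell>\ell_0$ and all $a$. Finally,
\[
\bigcup_{a\in\CZ}\FD_{\ell,a}(\pi)=
\bigcup_{\chi\in\CO_\CZ(\pi)}\FD_\ell(\varphi,\chi).
\]
For even $\Fn$ this is the definition of $\CO_\CZ(\pi)$. For odd $\Fn$ there is
only one $\chi$, and each $\phi$ occurs for $a=\det\phi\cdot\disc V$. This
proves Part (1).
\end{proof}

\begin{rmk}
The results of \cite[Propositions 1.1, 1.2 and 1.6]{JZ} on general $\ell$ follow
as well. If $\CJ_{\ell,a}(\pi)\neq0$, then Lemma \ref{lm:fg} and \eqref{eq:MW}
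give a square-integrable quotient $\sigma_0^\vee$ of some
$\CJ_{\ell+k,a}(\pi)$. For $\ell'\leq\ell$, apply \eqref{eq:MW} to the
representation induced from $\sigma_0$ and $\ell+k-\ell'$ trivial characters of
$\GL_1$. It is a finite direct sum of irreducible tempered representations, so
$\CJ_{\ell',a}(\pi)$ has an irreducible tempered quotient.
\end{rmk}

\subsection{The twisted Jacquet module}
This subsection is not used elsewhere.

\begin{proof}[Proof of Theorem \ref{th:C}]
Fix a Bernstein component of $H$, and let $0\to\CK\to\CJ\to\CD\to0$ be the
corresponding part of the sequence defining $\CD_{\ell_0,a}(\pi)$. By Lemma
\ref{lm:fg}, $\CJ$ is finitely generated. Hence so is $\CK$ (\cite{BD}), and the
semisimple module $\CD$ has finite length. Suppose that $\CK\neq0$, and choose
an irreducible quotient $f\colon\CK\to\sigma$.

Assume first that $\sigma$ is square-integrable. Then $\CJ/\ker f$ has finite
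length and square-integrable constituents. By Casselman's criterion
(\cite[Theorem 4.4.6]{Cas}) its matrix coefficients are square-integrable, so it
is unitarizable and hence semisimple. Thus $f$ extends to $\CJ$, which
contradicts the definition of $\CK$.

Otherwise $\sigma$ embeds in $\RI^\vee=\Ind_P\Lambda$, with $\RI$ as in
\eqref{eq:std} and $k\geq1$. Frobenius reciprocity gives a non-zero map
$f'\colon r_P(\CK)\to\Lambda$, where $r_P$ is the normalized Jacquet functor.
Let $z$ be the central element of the Levi factor that equals $\varpi$ in each
$\GL_{k_i}$ and $1$ in $\SO(W_0)$. It acts on $\Lambda$ by a scalar of absolute
value at least $1$. By Casselman's criterion, its eigenvalues on $r_P(\CD)$ have
absolute value less than $1$. So there is a polynomial $Q$ such that $Q(z)$
kills $r_P(\CD)$ and is the identity on $\Lambda$. Then $Q(z)$ maps $r_P(\CJ)$
into $r_P(\CK)$, and $f'\circ Q(z)$ extends $f'$ to $r_P(\CJ)$. Hence
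$\Hom_H(\CJ,\RI^\vee)\neq0$, which contradicts Lemma \ref{lm:sq}.
\end{proof}

\section{Descent of Local $L$-parameters}\label{sec-par}

\subsection{Local root numbers}
Let $X=\bigoplus_i\rho_i\boxtimes\mu_{k_i}$ and
$Y=\bigoplus_j\rho'_j\boxtimes\mu_{k'_j}$, with the $\rho_i$ and $\rho'_j$
irreducible and self-dual. Put
\[
X^\flat=\bigoplus_{k_i\ \mathrm{odd}}\rho_i,\qquad
\kappa(X,Y)=\sum_{(i,j):\ \rho_i\cong\rho'_j}\min(k_i,k'_j).
\]
Note that $\dim X^\flat\equiv\dim X\pmod2$.

\begin{lem}\label{lm:root}
For parameters $X$ and $Y$ of opposite types,
\[
\CE(X,Y)=\CE(X_\gp^\flat,Y_\gp^\flat)\cdot(-1)^{\kappa(X_\gp,Y_\gp)}.
\]
\end{lem}

\begin{proof}
The identity $\ve(U)\ve(U^\vee)=(\det U)(-1)$ gives
$\ve((A\oplus A^\vee)\otimes Y)=(\det Y)(-1)^{\dim A}$ when $Y$ is self-dual of
even dimension. For either type of $Y$, it follows that
\begin{equation}\label{eq:hyp}
\CE(A\oplus A^\vee,Y)=1 .
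\end{equation}
So we may assume that $X=X_\gp$ and $Y=Y_\gp$.

For a representation $U$ of $\CW_F$ one has (\cite[Section 5]{GGP},
\cite[Section 2]{GR})
\[
\ve(U\boxtimes\mu_k)=\ve(U)^k\det(-\Fr\mid U^{\CI_F})^{k-1}.
\]
Take $U=\rho\otimes\rho'$ with $\rho$ and $\rho'$ irreducible and self-dual. The
eigenvalues of $\Fr$ on $U^{\CI_F}$ other than $\pm1$ come in inverse pairs. The
determinant is therefore $(-1)^\delta$, where $\delta=\dim U^{\CW_F}$ is $1$ if
$\rho\cong\rho'$ and $0$ otherwise. Since $\mu_k\otimes\mu_{k'}$ has
$\min(k,k')$ irreducible summands,
\[
\ve\big((\rho\boxtimes\mu_k)\otimes(\rho'\boxtimes\mu_{k'})\big)
=\ve(\rho\otimes\rho')^{kk'}(-1)^{\delta(kk'-\min(k,k'))}.
\]
If the two factors have opposite types and $\delta=1$, then $k+k'$ is odd, so
$kk'$ is even. Taking the product over all pairs of summands gives
\[
\CE(X,Y)=\CE(X|_{\CW_F},Y|_{\CW_F})\cdot(-1)^{\kappa(X,Y)},
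\]
where we restrict along $w\mapsto(w,1)$. Finally $X|_{\CW_F}$ has the form
$X^\flat\oplus A\oplus A^\vee$, and likewise for $Y$, so \eqref{eq:hyp} finishes
the proof.
\end{proof}

\subsection{The first descent}
Fix a generic parameter $\varphi$ and a character $\chi$ of $\CS_\varphi$. For
an irreducible self-dual representation $\rho$ of $\CW_F$, let
$s_j=\rho\boxtimes\mu_{k_j}$, with $k_1<\dots<k_r$ and $r\geq0$, be the distinct
summands of $\varphi_\gp$ built on $\rho$. Call $\rho$ {\sl odd} if it has the
type of $\varphi$, and {\sl even} otherwise. Then the $k_j$ have the parity of
$\rho$. Put $k_{r+1}=\infty$, and for even $\rho$ also put $k_0=0$ and $s_0=0$.

The {\sl gaps} of $\rho$ are the intervals $g=(k_j,k_{j+1})$, with
$0\leq j\leq r$ for even $\rho$ and $1\leq j\leq r$ for odd $\rho$. Gaps of
different $\rho$ are regarded as different. Put
\[
t_g=\rho\boxtimes\mu_{k_j+1},\qquad\text{and, if $g$ is bounded,}\qquad
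s_g=s_j+s_{j+1}\in\CS_\varphi .
\]
Thus $t_g$ is the smallest representation in the gap $g$ whose type is opposite
to that of $\varphi$. Define
\[
\varphi_\sgn=\bigoplus_{g\ \mathrm{bounded},\ \chi(s_g)=-1}t_g .
\]
Let $T\subset\CS_\varphi$ consist of the even-dimensional sums of top summands
$s_r$ of odd $\rho$. Then $T$ and the $s_g$ generate $\CS_\varphi$, because
modulo the $s_g$ each $s_j$ equals $0$ for even $\rho$ and $s_r$ for odd $\rho$.

\begin{thm}[Descent of Parameters]\label{th:D}
Suppose that $\ell_0=\ell_0(\varphi,\chi)\geq0$. Then
$\FD_{\ell_0}(\varphi,\chi)$ consists of the discrete parameters
$\varphi_\sgn\oplus\psi$, where $\psi$ has the least dimension among the
representations with the following properties.
\begin{enumerate}
\item $\psi$ is a sum of $t_g$ over distinct unbounded gaps $g$.
\item $\dim\psi\equiv\dim\varphi_\sgn\pmod2$.
\item For all $s\in T$,
\[
\chi(s)=\CE(s^\flat,\varphi_\sgn^\flat\oplus\psi^\flat)\cdot(-1)^{n(s,\psi)},
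\]
where $n(s,\psi)$ is the number of $\rho$ that occur in both $s$ and $\psi$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\phi$ be a parameter of the type opposite to $\varphi$. By Lemma
\ref{lm:root},
\begin{equation}\label{eq:chi}
\chi^\star_\varphi(\varphi,\phi)(s)=
\CE(s^\flat,\phi_\gp^\flat)\cdot(-1)^{\kappa(s,\phi_\gp)}.
\end{equation}
Consider a summand $\rho\boxtimes\mu_k$ of $\phi_\gp$. The parity of $k$ is
opposite to that of $\rho$. If $k$ lies in no gap of $\rho$, then $k$ is even
and smaller than every $k_i$, so the summand contributes nothing to
\eqref{eq:chi}. If $k$ lies in a gap $g$, then replacing the summand by $t_g$
changes neither $\phi_\gp^\flat$ nor the parity of any $\min(k_i,k)$. Two equal
summands together contribute nothing.

Hence $\phi$ gives the same character as the sum $\phi'$ of the $t_g$ over those
gaps that contain an odd number of summands of $\phi_\gp$. The dimension of
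$\phi'$ is even, since it has the parity of $\dim\phi_\gp^\flat$. So $\phi'$ is
a discrete parameter, and $\dim\phi'<\dim\phi$ unless $\phi'=\phi$. It follows
that every member of $\FD_{\ell_0}(\varphi,\chi)$ is an even-dimensional sum of
distinct $t_g$.

Now let $\phi$ be any such sum. For a bounded gap $g=(k_j,k_{j+1})$ of $\rho$,
the representation $s_g^\flat$ is $0$ or $\rho\oplus\rho$. For $k$ of the parity
opposite to $\rho$, the number $\min(k_j,k)+\min(k_{j+1},k)$ is odd exactly when
$k\in g$. So \eqref{eq:chi} equals $-1$ at $s_g$ if and only if $t_g$ occurs in
$\phi$. Therefore \eqref{eq:chi} agrees with $\chi$ on all $s_g$ if and only if
$\phi=\varphi_\sgn\oplus\psi$ with $\psi$ as in (1) and (2). For odd $\rho$ and
even $k$, the number $\min(k_r,k)$ is odd exactly when $k>k_r$. So on $T$ the
value of \eqref{eq:chi} is the right side of (3). As $T$ and the $s_g$ generate
$\CS_\varphi$, the theorem follows.
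\end{proof}

\begin{cor}\label{cor:char}
For a gap $g=(k_j,k_{j+1})$ of $\rho$, let $m_g$ be the total multiplicity in
$\varphi$ of the $s_i$ with $i>j$ if $\rho$ is even, and with $i\leq j$ if
$\rho$ is odd. If $\phi\in\FD_{\ell_0}(\varphi,\chi)$ and
$t=\sum_{g\in B}t_g\in\CS_\phi$, then
\[
\chi^\star_\phi(\varphi,\phi)(t)=
\CE(\varphi_\gp^\flat,t^\flat)\prod_{g\in B}(-1)^{m_g}.
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{lm:root} to $\varphi$ and $t$. The indices $i$ counted by $m_g$
are those for which $\min(k_i,k_j+1)$ is odd.
\end{proof}

\begin{rmk}\label{rmk:factor}
Theorem \ref{th:D} agrees with \cite[Theorem 4.6]{JZ} except for the factor
$\CE(s^\flat,\varphi_\sgn^\flat)$, which is absent from condition (4) there.
This factor can be $-1$; see Remark \ref{rmk:ex}.
\end{rmk}

\section{An Example}\label{sec-ex}

Assume that the residue field of $F$ has $q_F\geq4$ elements. Let $E/F$ be the
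unramified quadratic extension, $\xi$ the corresponding character of $F^\times$,
and $\omega$ an unramified character with $\omega^2=\xi$. The group
$E^\times/F^\times(1+\mathfrak p_E)$ is cyclic of order $q_F+1$. For a character
$\theta$ of this group, put $\varrho_\theta=\Ind_{\CW_E}^{\CW_F}\theta$. This
representation is orthogonal and tamely ramified, has determinant $\xi$, and
restricts to $\theta\oplus\theta^{-1}$ on $\CI_F$. It is irreducible if
$\theta^2\neq1$.

The following lemma adapts the use of an unramified twist in \cite{GGP2} to
compute root numbers of conjugate-symplectic characters.

\begin{lem}\label{lm:tame}
Let $\tau$ be an irreducible two-dimensional symplectic representation of
$\CW_F$, with Swan conductor $\Sw(\tau)$. Let $m(\theta)$ be the multiplicity of
$\theta$ in $\tau|_{\CI_F}$. Then
$\CE(\tau,\varrho_\theta)=(-1)^{\Sw(\tau)+m(\theta)}$.
\end{lem}

\begin{proof}
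Put $X=\tau\otimes\varrho_\theta$. Since $\xi(-1)=1$, the sign in question is
$\ve(X)$. Both $\tau$ and $\omega\otimes\varrho_\theta$ have finite image in
$\SL_2(\BC)$, so the orthogonal representation $X\otimes\omega$ lifts to
$\mathrm{Spin}_4=\SL_2\times\SL_2$. By Deligne's theorem (\cite{De}), an
orthogonal Galois representation that lifts to the spin group has root number
$1$. Taking $\psi_F$ of conductor zero, we get
$1=\ve(X\otimes\omega)=\omega(\varpi)^{a(X)}\ve(X)$. Here the Artin conductor is
$a(X)=2\Sw(\tau)+4-2m(\theta)$, and $\omega(\varpi)^2=-1$.
\end{proof}

Let $\theta_0=1$, let $\theta_1$ have order $q_F+1$, and let
$\theta_2=\theta_1^2$. Put $u_i=\varrho_{\theta_i}$. Then $u_0=1\oplus\xi$,
while $u_1$ and $u_2$ are irreducible and distinct because $q_F+1\geq5$.
Consider the discrete orthogonal parameter
\[
\varphi=\big((1\oplus\xi)\boxtimes(\mu_1\oplus\mu_3)\big)\oplus u_1\oplus u_2 .
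\]
Let $\chi(s)=-1$ if $s$ contains exactly one of $1\boxtimes\mu_1$ and
$1\boxtimes\mu_3$, and $\chi(s)=1$ otherwise. Since $\det\varphi=1$ and
$\chi(\varphi)=1$, the representation $\pi=\pi_1(\varphi,\chi)$ is a discrete
series of the split group $\SO_{12}$.

\begin{prop}
One has $\ell_0(\pi)=3$, and $\CD_{3,1}(\pi)$ has two non-isomorphic irreducible
summands in the same Bernstein component of the split group $\SO_5$.
\end{prop}

\begin{proof}
By \eqref{eq:twist}, every $\chi'\in\CO_\CZ(\pi)$ takes the values $\pm(-1,1,1)$
on $(u_0,u_1,u_2)$, and is trivial on
$d_\eta=\eta\boxtimes\mu_1+\eta\boxtimes\mu_3$ for $\eta\in\{1,\xi\}$. We claim
that $\chi'\neq\chi^\star_\varphi(\varphi,\phi)$ for every symplectic $\phi$ of
dimension at most $2$.

If $\phi_\gp=0$, then $\chi^\star_\varphi$ is trivial. If
$\phi=\eta\boxtimes\mu_2$ with $\eta$ quadratic, then by \eqref{eq:chi} the
character $\chi^\star_\varphi$ is trivial when $\eta\notin\{1,\xi\}$, and equals
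$-1$ on $d_\eta$ otherwise. In the remaining case $\phi=\tau$ is as in Lemma
\ref{lm:tame}. Then $m(\theta_0)=0$ since $\tau$ is irreducible. Also
$\tau|_{\CI_F}$ is self-dual of dimension $2$, so it cannot contain both
$\theta_1$ and $\theta_2$. Hence $\chi^\star_\varphi(u_0)=\chi^\star_\varphi(u_i)$
for some $i\in\{1,2\}$. This proves the claim, and Theorem \ref{th:B} gives
$\ell_0(\pi)\leq3$.

By \eqref{eq:chi}, the parameter $1\boxtimes\mu_4$ gives the character $\chi$.
So does $\xi\boxtimes\mu_4$, because each $s\in\CS_\varphi$ contains an even
number of the four odd-dimensional summands of $\varphi$. Thus $\ell_0(\pi)=3$,
and both parameters contribute to $\CD_{3,1}(\pi)$. The space
$W=\BH^2\oplus\langle-1\rangle$ is split. The two summands are the Steinberg
representation of $\SO(W)$ and its twist by $\xi$ composed with the spinor norm.
Both are subquotients of unramified principal series, so they lie in the same
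Bernstein component.
\end{proof}

\begin{rmk}\label{rmk:ex}
For $\tau=\omega\otimes u_1$, Lemma \ref{lm:tame} gives $\CE(\tau,u_1)=-1$. Take
the symplectic parameter $\varphi=(u_1\boxtimes\mu_2)\oplus\tau$, with
$\chi(u_1\boxtimes\mu_2)=-1$. Then $\varphi_\sgn=u_1$, and the factor in Remark
\ref{rmk:factor} equals $-1$ at $s=\tau$.
\end{rmk}

\end{document}
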